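# A short proof of the gradient flow structure of mean-field self-attention dynamics with layer normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger, Kabri, Korolev, Roith and Weigand showed that mean-field self-attention on the sphere is a gradient flow for a transport distance with non-local mobility. We give a much shorter proof of this result, including the existence of geodesics and the description of absolutely continuous curves. The proof replaces velocity fields by a scalar inequality for test functions. This inequality is stable under narrow limits, and the Riesz representation theorem recovers a velocity from it. The argument applies to every continuous positive mobility on a compact manifold and every symmetric $C^1$ interaction kernel.

We also reprove the theorems of the same authors on extremizers of the energy and on perturbations of the identity. A single estimate determines the maximizers for all symmetric interaction matrices, including the indefinite ones that their classification leaves open.

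**Keywords:** Self-attention dynamics, non-local mobility, continuity equation, gradient flows, interaction energies

## 1 Introduction

The wide use of transformers [16] has prompted a mathematical theory in which tokens are interacting particles and depth is a continuous time variable [5, 8, 13]. With layer normalization the particles stay on the unit sphere $\mathcal S\subset\mathbb R^n$, $n\ge2$. For suitable weights their distribution moves monotonically with respect to the energy

$$\mathcal E_D(\mu)=\int_{\mathcal S}\int_{\mathcal S}e^{x\cdot Dy}\,d\mu(x)\,d\mu(y),\tag{1.1}$$

where $D$ is a symmetric matrix.

Geshkovski, Letrouit, Polyanskiy and Rigollet [8] observed formally that this evolution is a gradient flow for a weighted Wasserstein distance $W_{m,2}$, whose weight depends on the whole measure. Burger et al. [4] proved it. Their framework has since been extended to several heads and time-dependent weights [12], and related geometries on $\mathbb R^n$ are studied in [5, 15].

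The main result of [4], proved in its Section 2 and Appendix A, has three parts:

- the infimum defining $W_{m,2}$ is attained and equals a minimal length, and the resulting metric is complete and induces the narrow topology;
- absolutely continuous curves are the solutions of the continuity equation with integrable speed;
- the curves of maximal slope of the energy are the weak solutions of the mean-field equation, and these approach stationary states along subsequences.

The proof in [4] adapts the flux method of [6]. It lifts fluxes to measures on $TM\times M\times[0,T]$, proves compactness and lower semicontinuity for them, and recovers velocities by disintegration and Jensen's inequality. This is done once for minimizing sequences and again for piecewise geodesic approximations. The chain rule needs a further long argument that combines mollification and discretization in time.

We prove all three parts without these constructions, using two observations.

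- A curve has a velocity of norm at most $a(t)$ exactly when it satisfies the scalar inequality (2.5) below. The mobility enters this inequality only through a continuous function of the measure, so limits are taken by dominated convergence.
- For a kernel $\varphi(x)\psi(y)$ the chain rule is the ordinary product rule, and such kernels span a dense subspace of $C^1$.

Section 2 contains this proof. Sections 3 and 4 treat the remaining theorems of [4], and Section 5 compares the arguments. Appendix A records a standard approximation fact. No result of [4] is used in any proof. Statement numbers in [4] refer to the arXiv version.

### 1.1 Self-attention as an evolution of measures

Let the value matrix be $\pm D$, and put $P_x^\perp z=z-(x\cdot z)x$. The distribution of the tokens solves

$$\partial_t\mu_t+\operatorname{div}(\mu_t\mathsf V[\mu_t])=0,\qquad \mathsf V[\mu](x)=\pm\frac{P_x^\perp\int e^{x\cdot Dy}Dy\,d\mu(y)}{\int e^{x\cdot Dy}\,d\mu(y)}.\tag{1.2}$$

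The numerator is the gradient on $\mathcal S$ of the potential $\int e^{x\cdot Dy}d\mu(y)$. The denominator is the softmax normalization and plays the role of the mobility.

### 1.2 Origin of the method

Constructing a velocity by the Riesz theorem is the idea of Ambrosio, Gigli and Savaré in the proof of [1, Theorem 8.3.1], for the unweighted Wasserstein distance. See [7] for that setting on manifolds. Gigli and Han [9] formulate the continuity equation on metric measure spaces through bounds on test functions. Obtaining shortest curves from arc-length parametrization and the Arzelà–Ascoli theorem is classical.

Our contribution is to notice that the test-function inequality absorbs the non-local weight at no cost. One lemma then yields the geodesics, the length formula, the topology and the absolutely continuous curves. We do not assume the unweighted case or the Benamou–Brenier formula [2].

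## 2 Gradient flow

Let $M$ be a compact connected Riemannian manifold without boundary. We give $\mathcal P(M)$ the narrow topology and write $\mu(\varphi)=\int\varphi\,d\mu$. This space is compact, and it is metrized by

$$\rho(\mu,\nu)=\sup\{\mu(\varphi)-\nu(\varphi):\ \varphi\in C^1(M),\ \|\varphi\|_\infty\le1,\ \|\nabla\varphi\|_\infty\le1\}.$$

Indeed, these test functions form a relatively compact subset of $C(M)$ with dense span.

**Assumption 1.** The mobility $(\mu,x)\mapsto m_\mu(x)$ is continuous and positive on $\mathcal P(M)\times M$.

By compactness, $0<c\le m_\mu(x)\le C$ for some constants $c,C$. The assumption covers the mobilities of [4], which are $m_\mu(x)=\int K(x,y)\,d\mu(y)$ with $K$ continuous and positive.

For a Borel vector field $v$ and for $\varphi\in C^1(M)$, set

$$\|v\|_\mu^2=\int m_\mu|v|^2\,d\mu,\qquad [\varphi]_\mu^2=\int\frac{|\nabla\varphi|^2}{m_\mu}\,d\mu .$$

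Then

$$\Big|\int\langle\nabla\varphi,v\rangle\,d\mu\Big|\le[\varphi]_\mu\|v\|_\mu,\qquad [\varphi]_\mu\le c^{-1/2}\|\nabla\varphi\|_\infty .\tag{2.1}$$

Moreover,

$$(\varphi,\mu)\mapsto[\varphi]_\mu\quad\text{is continuous on }C^1(M)\times\mathcal P(M),\tag{2.2}$$

because along a convergent sequence the integrands converge uniformly.

### 2.1 Continuity equation on manifolds

As in [4], $CE(0,T)$ consists of the pairs $(\mu,v)$ such that $\mu:[0,T]\to\mathcal P(M)$ is narrowly continuous, $v$ is a Borel vector field with $\int_0^T\!\int|v_t|\,d\mu_t\,dt<\infty$, and

$$\int_0^T\!\!\int\partial_tU+\langle\nabla U,v_t\rangle\,d\mu_t\,dt=0\qquad\text{for all }U\in C_c^1(M\times(0,T)).\tag{2.3}$$

We write $CE(0,T;\nu_0\to\nu_1)$ when the end points are prescribed. Condition (2.3) is equivalent to

$$\mu_t(\varphi)-\mu_s(\varphi)=\int_s^t\!\!\int\langle\nabla\varphi,v_r\rangle\,d\mu_r\,dr\qquad\text{for all }\varphi\in C^1(M),\ s\le t;\tag{2.4}$$

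see Appendix A. It is clear from (2.4) that solutions can be restricted, reversed, concatenated and rescaled linearly in time.

**Definition 2.1.** A nonnegative function $a\in L^1(0,T)$ is a *speed bound* for a narrowly continuous curve $\mu$ if

$$|\mu_t(\varphi)-\mu_s(\varphi)|\le\int_s^t a(r)\,[\varphi]_{\mu_r}\,dr\qquad\text{for all }\varphi\in C^1(M),\ s\le t.\tag{2.5}$$

The next lemma is the only place where we have to construct a velocity field.

**Lemma 2.2.** *A nonnegative $a\in L^1(0,T)$ is a speed bound for $\mu$ if and only if there is a $v$ with $(\mu,v)\in CE(0,T)$ and $\|v_t\|_{\mu_t}\le a(t)$ for a.e. $t$.*

*Proof.* If such a $v$ exists, (2.5) follows from (2.4) and (2.1).

Conversely, assume (2.5). Let $H$ be the Hilbert space of time-dependent Borel vector fields with norm $\|w\|_H^2=\int_0^Ta(t)\|w_t\|_{\mu_t}^2\,dt$. For a step function $\Phi:(0,T]\to C^1(M)$, equal to $\varphi_j$ on $(t_{j-1},t_j]$, put

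$$w^\Phi_t=\frac{\nabla\Phi_t}{m_{\mu_t}},\qquad \Lambda(\Phi)=\sum_j\big(\mu_{t_j}(\varphi_j)-\mu_{t_{j-1}}(\varphi_j)\big).$$

Refining the partition does not change the sum, so $\Lambda$ is linear. Since $\|w_t^\Phi\|_{\mu_t}=[\Phi_t]_{\mu_t}$, inequality (2.5) gives

$$|\Lambda(\Phi)|\le\int_0^Ta(t)\|w^\Phi_t\|_{\mu_t}\,dt\le\|a\|_{L^1}^{1/2}\|w^\Phi\|_H .\tag{2.6}$$

By the Riesz theorem there is a $u$ in the closure $H_0$ of the fields $w^\Phi$ such that

$$\Lambda(\Phi)=\langle u,w^\Phi\rangle_H=\int_0^T\!\!\int\langle\nabla\Phi_t,a(t)u_t\rangle\,d\mu_t\,dt .$$

The choice $\Phi=\mathbf 1_{(s,t]}\varphi$ gives (2.4) for $v=au$.

It remains to bound $v$. By (2.6) and continuity, $\langle u,w\rangle_H\le\int_0^Ta\|w_t\|_{\mu_t}dt$ for all $w\in H_0$. The space $H_0$ is stable under multiplication by the indicator of a time interval $I$. Taking $w=\mathbf 1_Iu$, we get

$$\int_Ia\|u_t\|_{\mu_t}^2\,dt\le\int_Ia\|u_t\|_{\mu_t}\,dt .$$

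As $I$ is arbitrary, $\|u_t\|_{\mu_t}\le1$ for a.e. $t$ with $a(t)>0$. Hence $\|v_t\|_{\mu_t}\le a(t)$ a.e., which also gives the integrability of $v$. ∎

We note two immediate consequences of (2.5). First, by (2.1),

$$\rho(\mu_s,\mu_t)\le c^{-1/2}\int_s^ta(r)\,dr.\tag{2.7}$$

Second, a speed bound can be made constant by *arc-length parametrization*. Let $L=\int_0^Ta$ and $\theta(t)=L^{-1}\int_0^ta$. By (2.7), $\mu_t=\tilde\mu_{\theta(t)}$ for a well-defined $\rho$-Lipschitz curve $\tilde\mu$ on $[0,1]$. Substituting $\theta(r)$ for $r$ in (2.5) shows that $\tilde\mu$ has the constant speed bound $L$. If $L=0$, the curve is constant and we take $\tilde\mu\equiv\mu_0$.

### 2.2 Distance

The distance of [4, 8] is the square root of the minimal action:

$$W_{m,2}^2(\nu_0,\nu_1)=\inf\Big\{\int_0^1\|v_t\|_{\mu_t}^2\,dt:\ (\mu,v)\in CE(0,1;\nu_0\to\nu_1)\Big\}.\tag{2.8}$$

We compare it with the minimal length

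$$\ell(\nu_0,\nu_1)=\inf\Big\{\int_0^T\|v_t\|_{\mu_t}\,dt:\ (\mu,v)\in CE(0,T;\nu_0\to\nu_1)\Big\},\tag{2.9}$$

which does not depend on $T>0$, by linear rescaling.

**Theorem 2.3** (Existence of minimizers). *We have $W_{m,2}=\ell$. Whenever this value is finite, both infima are attained. The minimizers of (2.8) are exactly the minimizers of (2.9) on $[0,1]$ for which $\|v_t\|_{\mu_t}$ is a.e. constant. Every curve of minimal length is a reparametrization of a curve of minimal action.*

*Proof.* Every pair in $CE(0,1;\nu_0\to\nu_1)$ satisfies

$$\ell\le\int_0^1\|v_t\|_{\mu_t}\,dt\le\Big(\int_0^1\|v_t\|^2_{\mu_t}\,dt\Big)^{1/2}.\tag{2.10}$$

So $\ell\le W_{m,2}$, and we may assume $\ell<\infty$. Take admissible pairs with lengths $L_k\to\ell$. After arc-length parametrization they give curves $\mu^k$ on $[0,1]$, from $\nu_0$ to $\nu_1$, with

$$|\mu^k_t(\varphi)-\mu^k_s(\varphi)|\le L_k\int_s^t[\varphi]_{\mu^k_r}\,dr .$$

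By (2.7) these curves are uniformly Lipschitz in the compact space $(\mathcal P(M),\rho)$. By Arzelà–Ascoli, a subsequence converges uniformly to a curve $\mu$ from $\nu_0$ to $\nu_1$. The inequality passes to the limit by (2.1), (2.2) and dominated convergence, so $\ell$ is a speed bound for $\mu$.

Lemma 2.2 now gives a velocity with $\|v_t\|_{\mu_t}\le\ell$, and thus with action at most $\ell^2$. Hence $W_{m,2}=\ell$ and this pair attains both infima.

It follows that a pair minimizes (2.8) exactly when both inequalities in (2.10) are equalities, that is, when it has minimal length and constant speed. The last assertion follows from arc-length parametrization and Lemma 2.2. ∎

For the topology we use two textbook facts. On a compact metric space the Wasserstein distance $W_2$ metrizes narrow convergence [17, Corollary 6.13]. A continuous surjection between compact metric spaces has a Borel right inverse [3, Theorem 6.9.7].

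**Theorem 2.4.** *The function $W_{m,2}$ is a metric on $\mathcal P(M)$, and*

$$\sqrt c\,\rho\le W_{m,2}\le\sqrt C\,W_2.\tag{2.11}$$

*It induces the narrow topology, which is also the topology of $W_2$. The resulting space is compact, hence complete, and the minimizers of (2.8) are constant-speed geodesics.*

*Proof.* Symmetry and the triangle inequality for $W_{m,2}=\ell$ follow by reversal and concatenation. The lower bound in (2.11) is (2.7).

For the upper bound, consider the compact set of $(x,w)\in TM$ with $|w|=\operatorname{dist}(x,\exp_xw)$. It is mapped onto $M\times M$ by $(x,w)\mapsto(x,\exp_xw)$. A Borel right inverse selects a shortest geodesic $(\gamma_t(x,y))_{t\in[0,1]}$ from $x$ to $y$. Given a coupling $\pi$ of $\nu_0$ and $\nu_1$, put $\mu_t=(\gamma_t)_\#\pi$ and $R^2=\int\operatorname{dist}^2d\pi$. Then

$$\Big|\frac{d}{dt}\mu_t(\varphi)\Big|\le\int|\nabla\varphi|(\gamma_t)\,|\dot\gamma_t|\,d\pi\le R\Big(\int|\nabla\varphi|^2d\mu_t\Big)^{1/2}\le\sqrt C\,R\,[\varphi]_{\mu_t}.$$

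So $\sqrt C R$ is a speed bound, and Lemma 2.2 gives $W_{m,2}(\nu_0,\nu_1)\le\sqrt CR$. Taking the infimum over $\pi$ proves (2.11). Since $\rho$ and $W_2$ both metrize the narrow topology, so does $W_{m,2}$.

Finally, restricting a minimizer of (2.8) to $[s,t]$ gives $W_{m,2}(\mu_s,\mu_t)\le(t-s)W_{m,2}(\nu_0,\nu_1)$. The triangle inequality along $0\le s\le t\le1$ forces equality. ∎

Connectedness of $M$ was used only for the upper bound in (2.11). Without it the distance may be infinite, and the other arguments of this section are unchanged.

Recall that a curve is absolutely continuous if $W_{m,2}(\mu_s,\mu_t)\le\int_s^tb$ for some $b\in L^1(0,T)$ and all $s\le t$. In that case the metric derivative $|\dot\mu|(t)=\lim_{h\to0}W_{m,2}(\mu_t,\mu_{t+h})/|h|$ exists a.e. and is the smallest such $b$ [1, Theorem 1.1.2].

**Lemma 2.5** (Absolutely continuous curves). *If $(\mu,v)\in CE(0,T)$ has finite length, then $\mu$ is absolutely continuous and $|\dot\mu|(t)\le\|v_t\|_{\mu_t}$ a.e. Conversely, every absolutely continuous curve has a velocity $v$ with $(\mu,v)\in CE(0,T)$ and $\|v_t\|_{\mu_t}=|\dot\mu|(t)$ a.e.*

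*Proof.* The first claim follows from $W_{m,2}=\ell$ by restriction.

For the second, note that $\mu$ is narrowly continuous by (2.11), and fix $\varphi\in C^1(M)$. Join $\mu_s$ to $\mu_t$ by a minimizer $(\eta_r)_{r\in[0,1]}$ of (2.8). It has the constant speed bound $W_{m,2}(\mu_s,\mu_t)$, so

$$|\mu_t(\varphi)-\mu_s(\varphi)|\le W_{m,2}(\mu_s,\mu_t)\,\max_r\,[\varphi]_{\eta_r}.$$

The maximum is bounded by (2.1), so $t\mapsto\mu_t(\varphi)$ is absolutely continuous. As $t\to s$, the whole geodesic converges to $\mu_s$, and by (2.2) the maximum tends to $[\varphi]_{\mu_s}$. Therefore

$$\Big|\frac d{ds}\mu_s(\varphi)\Big|\le|\dot\mu|(s)\,[\varphi]_{\mu_s}\quad\text{for a.e. }s.$$

Thus $|\dot\mu|$ is a speed bound. Lemma 2.2 gives a velocity with $\|v_t\|_{\mu_t}\le|\dot\mu|(t)$, and the first claim gives equality. ∎

### 2.3 Gradient flows of the interaction energy

Let $W\in C^1(M\times M)$ be symmetric. Define

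$$\mathcal E(\mu)=\frac12\iint W\,d\mu\,d\mu,\qquad W[\mu]=\int W(\cdot,y)\,d\mu(y),$$

$$\mathsf V[\mu]=-\frac{\nabla W[\mu]}{m_\mu},\qquad g(\mu)=\|\mathsf V[\mu]\|_\mu=\big[W[\mu]\big]_\mu .$$

A *weak solution* of

$$\partial_t\mu+\operatorname{div}(\mu\mathsf V[\mu])=0\tag{2.12}$$

is a curve with $(\mu,\mathsf V[\mu])\in CE(0,T)$. We choose the sign so that $\mathcal E$ decreases; replacing $W$ by $-W$ gives the ascending flow. Equation (1.2) is the case $M=\mathcal S$, $K(x,y)=e^{x\cdot Dy}$, $W=\mp K$.

The map $\mu\mapsto W[\mu]\in C^1(M)$ is continuous. This is clear for kernels $\varphi(x)\psi(y)$, and it follows in general by uniform approximation from Lemma A.1. By (2.2), $g$ is continuous, and hence bounded.

**Lemma 2.6** (Chain rule). *For every $(\mu,v)\in CE(0,T)$ and $s\le t$,*

$$\mathcal E(\mu_t)-\mathcal E(\mu_s)=\int_s^t\!\!\int\langle\nabla W[\mu_r],v_r\rangle\,d\mu_r\,dr.\tag{2.13}$$

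*Proof.* We claim that every $U\in C^1(M\times M)$ satisfies

$$\iint U\,d\mu_t\,d\mu_t-\iint U\,d\mu_s\,d\mu_s=\int_s^t\!\!\iint\langle\nabla_xU,v_r(x)\rangle+\langle\nabla_yU,v_r(y)\rangle\,d\mu_r\,d\mu_r\,dr .$$

For $U=\varphi(x)\psi(y)$, this is the product rule for the absolutely continuous functions $\mu_r(\varphi)$ and $\mu_r(\psi)$, whose derivatives are given by (2.4). Both sides are linear in $U$. They are continuous in the $C^1$ norm because $\int_0^T\!\int|v_r|\,d\mu_r\,dr<\infty$. Lemma A.1 therefore proves the claim. Take $U=W/2$ and use symmetry. ∎

Completing the square in (2.13) gives the identity, with values in $[0,\infty]$,

$$\mathcal E(\mu_t)-\mathcal E(\mu_s)+\frac12\int_s^t\|v_r\|_{\mu_r}^2+g(\mu_r)^2\,dr=\frac12\int_s^t\|v_r-\mathsf V[\mu_r]\|_{\mu_r}^2\,dr.\tag{2.14}$$

In particular, the left side is nonnegative, and it vanishes exactly when $v=\mathsf V[\mu]$ almost everywhere on $[s,t]$.

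### 2.4 Metric gradient flows

Following [1, Chapter 1], $g$ is a *strong upper gradient* of $\mathcal E$ if $|\mathcal E(\mu_t)-\mathcal E(\mu_s)|\le\int_s^tg(\mu_r)|\dot\mu|(r)\,dr$ along every absolutely continuous curve. Such a curve has *maximal slope* if $\mathcal E(\mu_t)$ is nonincreasing and

$$\mathcal E(\mu_t)-\mathcal E(\mu_s)+\frac12\int_s^t|\dot\mu|(r)^2+g(\mu_r)^2\,dr\le0\qquad\text{for all }s\le t.\tag{2.15}$$

**Theorem 2.7.** *The function $g$ is a strong upper gradient of $\mathcal E$ on $(\mathcal P(M),W_{m,2})$. The curves of maximal slope are exactly the weak solutions of (2.12). Along them,*

$$\frac d{dt}\mathcal E(\mu_t)=-g(\mu_t)^2=-\int m_{\mu_t}|\mathsf V[\mu_t]|^2\,d\mu_t .\tag{2.16}$$

*Proof.* Given an absolutely continuous curve, choose $v$ with $\|v_t\|_{\mu_t}=|\dot\mu|(t)$ by Lemma 2.5. Then (2.13) and (2.1) give the upper gradient inequality. If (2.15) holds, then (2.14) forces $v=\mathsf V[\mu]$, so $\mu$ is a weak solution.

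Conversely, let $\mu$ be a weak solution. Its velocity has the bounded norm $g(\mu_t)$, so $\mu$ is absolutely continuous with $|\dot\mu|(t)\le g(\mu_t)$ a.e. Formula (2.13) with $v=\mathsf V[\mu]$ is (2.16). These two facts imply monotonicity and (2.15). ∎

### 2.5 Energy dissipation and large-time behavior

**Corollary 2.8.** *Let $\mu$ be a weak solution of (2.12) on $[0,\infty)$. Then $\mu_t$ has narrow limit points as $t\to\infty$, and each of them is a stationary solution.*

*Proof.* Limit points exist by compactness. By (2.16) and boundedness of $\mathcal E$, the function $g(\mu_t)^2$ is integrable on $[0,\infty)$. It is also uniformly continuous, since $\mu$ is $\rho$-Lipschitz by (2.7) and $g$ is continuous on a compact space. An integrable, uniformly continuous function tends to zero (Barbalat's lemma). Every limit point $\mu^*$ thus has $g(\mu^*)=0$, that is, $\mathsf V[\mu^*]=0$ $\mu^*$-a.e. ∎

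In [4], one stationary limit point is obtained for $C^{1,\alpha}$ kernels. In [12], all limit points are treated for $C^{1,1}$ kernels, in a time-dependent setting.

## 3 Explicit energy minimizers and maximizers

We return to the energy (1.1). Write $\bar x=\int x\,d\mu$, and let $\lambda_{\min},\lambda_{\max}$ be the extreme eigenvalues of $D$. We use the classical positivity of dot-product kernels (cf. [14]): for positive semi-definite $A,B$, integers $j,k\ge0$ and a finite signed measure $\nu$,

$$\iint(x\cdot Ay)^j(x\cdot By)^k\,d\nu\,d\nu=\Big|\int(A^{1/2}x)^{\otimes j}\otimes(B^{1/2}x)^{\otimes k}\,d\nu\Big|^2\ge0.\tag{3.1}$$

### 3.1 Maximizers

In [4, Theorems 3.1 and 3.17] the maximizers are found when $\lambda_{\max}\ge|\lambda_{\min}|$ and when $\lambda_{\max}\le0$. For the remaining matrices, [4, Remark 3.5] compares one-point and two-point configurations. Their role in the finite-particle dynamics is studied in [11]. The next theorem shows that no other configuration competes with them.

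**Theorem 3.1.** *Let $D\ne0$, $\lambda_+=\max\{\lambda_{\max},0\}$ and $\lambda_-=\max\{-\lambda_{\min},0\}$. Then*

$$\max_{\mathcal P(\mathcal S)}\mathcal E_D=\max\{e^{\lambda_+},\cosh\lambda_-\}.$$

*The maximizers are exactly the following measures, with $z\in\mathcal S$:*

1. *$\delta_z$ with $Dz=\lambda_{\max}z$, if $e^{\lambda_+}\ge\cosh\lambda_-$;*
2. *$\frac12(\delta_z+\delta_{-z})$ with $Dz=\lambda_{\min}z$, if $e^{\lambda_+}\le\cosh\lambda_-$.*

*Proof.* Since $D\neq0$, the claimed maximum exceeds $1$. So $\lambda_+>0$ in case 1 and $\lambda_->0$ in case 2, and the listed measures attain the claimed value.

Split $D=A-B$ into its positive and negative parts. Let $Q$ be the orthogonal projection onto the range of $A$, and put $p(x,y)=\frac12(|Qx|^2+|Qy|^2)\in[0,1]$. Then

$$x\cdot Ay\le\lambda_+p,\qquad|x\cdot By|\le\lambda_-(1-p).$$

Write $e^{x\cdot Dy}=e^{x\cdot Ay}\cosh(x\cdot By)-e^{x\cdot Ay}\sinh(x\cdot By)$. Expand the last product as a power series. By (3.1), its integral is at least that of the term $x\cdot By$, which is $\bar x\cdot B\bar x\ge0$. Hence

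$$\mathcal E_D(\mu)+\bar x\cdot B\bar x\le\iint e^{x\cdot Ay}\cosh(x\cdot By)\,d\mu\,d\mu\le\iint h(p)\,d\mu\,d\mu\le\max\{h(0),h(1)\},$$

where $h(p)=e^{\lambda_+p}\cosh(\lambda_-(1-p))$. The last step holds because $h$ is a positive combination of two exponentials, at least one of them nonconstant, and so is strictly convex. This proves the formula for the maximum.

For a maximizer, $\bar x\cdot B\bar x=0$, and by continuity the pointwise bounds are equalities on $\operatorname{supp}\mu\times\operatorname{supp}\mu$. There $p$ takes only the values $0$ and $1$. As $p(x,y)$ is the mean of $p(x,x)$ and $p(y,y)$, it is constant.

If $p\equiv1$, we are in case 1 and $x\cdot Ay=\lambda_+=\|A\|$ on the support. Taking $y=x$ gives $Ax=\lambda_+x$, and then $x\cdot y=1$ for all $x,y$ in the support. So $\mu=\delta_z$.

If $p\equiv0$, we are in case 2 and $|x\cdot By|=\lambda_-=\|B\|$ on the support. In the same way $Bx=\lambda_-x$ and $|x\cdot y|=1$, so the support lies in $\{z,-z\}$. The condition $\bar x\cdot B\bar x=0$ makes the two weights equal. ∎

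### 3.2 Minimizers

**Theorem 3.2.** *The minimizers of $\mathcal E_D$ are as follows.*

1. *If $\lambda_{\min}<0$, they are the measures $\delta_z$ with $Dz=\lambda_{\min}z$.*
2. *If $\lambda_{\min}=0$, they are the measures concentrated on $\ker D$.*
3. *If $\lambda_{\min}>0$, the minimizer is unique and invariant under every orthogonal map commuting with $D$. For a positive multiple of the identity it is the uniform distribution.*

*Proof.* For part 1 we repeat the short argument of [4]. Jensen's inequality gives

$$\mathcal E_D(\mu)\ge e^{\bar x\cdot D\bar x}\ge e^{\lambda_{\min}|\bar x|^2}\ge e^{\lambda_{\min}}.$$

Equality requires $|\bar x|=1$, so $\mu=\delta_z$, and it then holds exactly when $Dz=\lambda_{\min}z$.

For positive semi-definite $D$, (3.1) gives

$$\mathcal E_D(\nu)=\sum_{k\ge0}\frac1{k!}\Big|\int(D^{1/2}x)^{\otimes k}\,d\nu\Big|^2 .$$

For a probability measure $\mu$, the term $k=0$ equals $1$. If the term $k=2$ vanishes, taking the trace gives $\int|D^{1/2}x|^2d\mu=0$, and then all terms with $k\geq1$ vanish. This proves part 2.

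If $D$ is positive definite, the sum is positive for every signed $\nu\ne0$, since moments determine a measure on a compact set. So $\mathcal E_D$ is strictly convex. It is also continuous on a compact set, and therefore has a unique minimizer, which inherits every symmetry of the energy. ∎

The conjecture of [4] that the minimizer in part 3 has full support is proved in [10].

## 4 Energy variation at the uniform distribution

Let $\sigma$ be the uniform probability measure on $\mathcal S$. By rotation invariance,

$$\int e^{x\cdot y}\,d\sigma(x)=f\big(\tfrac12|y|^2\big)\quad(y\in\mathbb R^n),\qquad f(s)=\sum_{k\ge0}\frac{(2s)^k}{(2k)!}\int x_1^{2k}\,d\sigma .$$

All coefficients of $f$ are positive, so $C_1=f'(\frac12)$ and $C_2=f''(\frac12)$ are positive. Differentiating once and twice in $y$ gives, for $y\in\mathcal S$,

$$\int e^{x\cdot y}x\,d\sigma(x)=C_1y,\qquad\int e^{x\cdot y}xx^T\,d\sigma(x)=C_2\,yy^T+C_1\mathrm{Id}.\tag{4.1}$$

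This replaces the computations in spherical coordinates of [4, Appendices B and C].

For $D=\mathrm{Id}+\varepsilon N$ with $N$ symmetric, the second-order ansatz in [4] leads to the functional

$$\mathcal Q(\nu)=\mathcal E_{\mathrm{Id}}(\nu)+2\iint e^{x\cdot y}\,(x\cdot Ny)\,d\sigma(x)\,d\nu(y)$$

on signed measures of total mass zero.

**Theorem 4.1.** *Let $\alpha=-C_1/C_2$ and $\beta=-\alpha\int x\cdot Nx\,d\sigma$. The measure $d\nu^*=(\alpha\,x\cdot Nx+\beta)\,d\sigma$ has mass zero, and the first variation of $\mathcal Q$ at $\nu^*$ vanishes in every direction of mass zero.*

*Proof.* The mass is zero by the choice of $\beta$. The first variation in a direction $\nu'$ is twice the $\nu'$-integral of

$$\int e^{x\cdot y}d\nu^*(x)+\int e^{x\cdot y}(x\cdot Ny)\,d\sigma(x)=(\alpha C_2+C_1)\,y\cdot Ny+\alpha C_1\operatorname{tr}N+\beta f(\tfrac12),$$

where we used (4.1). Since $\alpha C_2+C_1=0$, this function of $y$ is constant. ∎

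## 5 Conclusion

The gradient flow theory of [4] follows from one application of the Riesz theorem, the continuity of $[\varphi]_\mu$, and the product rule. Table 1 lists where each result is recovered.

| Result in [4] | Method in [4] | Method here |
|---|---|---|
| Minimizers and length formula (Theorem 2.2) | Lifted fluxes, tightness, disintegration | Limit in (2.5); Theorem 2.3 |
| Topology and geodesics (Theorem 2.3, Corollary 2.5) | Benamou–Brenier formula | Lemma 2.2; Theorem 2.4 |
| Absolutely continuous curves (Lemma 2.4) | Piecewise geodesics, flux compactness | One difference quotient; Lemma 2.5 |
| Chain rule and maximal slope (Lemmas 2.6, 2.7, 2.9) | Mollification and discretization in time | Product rule; Lemma 2.6, Theorem 2.7 |
| Stationary limits (Corollary 2.11) | Hölder compactness | Continuity of $g$; Corollary 2.8 |
| Extremizers (Theorems 3.1, 3.4, 3.17) | Separate cases, symmetrization | Theorems 3.1 and 3.2 |
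| Perturbation of the identity (Theorem 4.14) | Givens rotations | Formula (4.1); Theorem 4.1 |

*Table 1: The results of [4] and their proofs in this paper.*

The lifting in [4] relies on $m_\mu$ being linear in $\mu$, whereas we need only continuity. Our results therefore also apply to harmonic means of finitely many attention mobilities, which arise for several heads [12]. Compactness of $M$ and positivity of the mobility remain essential to our argument. The question in [4] about mobilities without a positive lower bound is not addressed here.

## Appendix A. Test functions of product form

**Lemma A.1.** *Every $U\in C^1(M\times M)$ is a $C^1$ limit of finite sums of functions $\varphi(x)\psi(y)$. Every $U\in C^1_c(M\times(0,T))$ is a $C^1$ limit on $M\times[0,T]$ of finite sums of functions $\varphi(x)\zeta(t)$. The factors can be taken smooth.*

*Proof.* Embed $M$ smoothly in a Euclidean space. Using a tubular neighborhood and a cutoff, extend $U$ to a $C^1$ function on the ambient product space. By the Weierstrass theorem, polynomials approximate this extension and its first derivatives uniformly on any cube. Each monomial is a product of the required form. ∎

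*Equivalence of (2.3) and (2.4).* Test (2.3) with $\varphi(x)\zeta(t)$, where $\zeta\in C^1_c(0,T)$. This shows that the continuous function $t\mapsto\mu_t(\varphi)$ has the integrable distributional derivative $\int\langle\nabla\varphi,v_t\rangle\,d\mu_t$, which is (2.4).

Conversely, (2.4) and the product rule give

$$\mu_T(U(\cdot,T))-\mu_0(U(\cdot,0))=\int_0^T\!\!\int\partial_tU+\langle\nabla U,v_t\rangle\,d\mu_t\,dt$$

for $U=\varphi(x)\zeta(t)$ with $\zeta\in C^1[0,T]$. Both sides are linear in $U$ and continuous in the $C^1$ norm. By Lemma A.1 the identity extends to all $U\in C_c^1(M\times(0,T))$, for which the left side is zero. ∎
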